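# The Sample Complexity of Testing Random Utility in Discrete Choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The random utility model is the standard formalization of stochastic rationality. Its axioms have been known since Falmagne, but the amount of data needed to test it has not been determined. We determine this amount up to logarithmic factors. With $n$ alternatives, choice sets of size at most a fixed $k$, and separation $\delta$ in total variation, the minimax sample complexity is

$$\tilde\Theta\Big(\max\Big\{\frac{n^{(2k+1)/3}}{\delta^{4/3}},\ \min\Big\{\frac{n}{\delta^4},\frac{n^k}{\delta^2}\Big\}\Big\}\Big).$$

For pairwise comparisons at constant separation this is $n^{5/3}$. For the complete choice system the answer is $2^{2n/3}$ up to a factor polynomial in $n$. The main upper bound comes from a debiased projection test whose level holds in finite samples. The lower bound shows that a population of rational agents can imitate independent noise on the choice sets. An experimenter who selects and repeats choice sets needs far less data: polynomially many observations for the complete system, and a number independent of $n$ for sets of fixed size. For pairs, the optimal number in a design fixed in advance is $\tilde\Theta(\delta^{-6})$.

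## 1 Introduction

Observed choices vary across people and across occasions. The usual account of this variation is that each choice maximizes some preference order, drawn from an unknown distribution. This is the *random utility model* (RUM) [5]. It contains the multinomial logit, mixed logit and probit models. Rejecting the Independence of Irrelevant Alternatives (IIA) rules out one specification, while rejecting random utility rules out all of them.

Falmagne [12] characterized the model when exact choice probabilities are known on every subset of alternatives. Real data are finite, and most choice sets are seen rarely or never. Seshadri and Ugander [22] began the minimax study of this setting. They proved lower bounds for testing IIA that are exponential in the number of alternatives, gave no test, and listed the testing of random utility as a longstanding open problem.

We resolve that problem in their model. The answer has three regimes, which are already visible for pairwise comparisons:

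$$n^{5/3}\delta^{-4/3}\quad(\delta\ge n^{-1/4}),\qquad n\,\delta^{-4}\quad(n^{-1/2}\le\delta\le n^{-1/4}),\qquad n^2\delta^{-2}\quad(\delta\le n^{-1/2}).$$

In the first regime random utility can be tested with far fewer observations than there are pairs. In the last, testing is as hard as estimating every choice probability.

**Prior work on testing random utility.** McFadden and Richter [19] gave the revealed preference characterization for arbitrary collections of choice sets. Statistical tests were developed by Regenwetter, Dana and Davis-Stober [21] and by Kitamura and Stoye [14]. The latter project observed frequencies onto the model, and Chang, Saito and Zhu [8] recently made this projection much faster to compute. The guarantees in this literature are asymptotic in the number of observations per choice set. For the Bradley–Terry model, a small submodel, Makur and Singh [17] obtain a rate corresponding to $n/\delta^2$ comparisons on a complete fixed design, under regularity conditions. We know of no earlier minimax rate for testing random utility.

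**Prior work behind the proofs.** Our statistic adds up unbiased estimates set by set, as Canonne et al. [7] do for conditional independence. Hiding rare sets among frequent ones is an idea of Diakonikolas and Kane [11]. Lower bounds by moment matching are classical [6, 16], and Yang [23] applies them to singular values. A link between rankings and the cut norm appears in Charikar, Makarychev and Makarychev [9]. Our experiments use a subsampling lemma for rankings in the tradition of [3, 4]. Its proof combines Maurer's contraction argument [18] with one-at-a-time symmetrization, familiar from online learning.

**The present work.** The main new ingredient is a distribution over random utility models that is statistically indistinguishable from a distribution over systems with independent noise on every choice set. We call this *hidden variance*. It yields all three regimes and, when iterated, the lower bound for experiments.

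Sections 2 and 3 give definitions and results. Section 4 gives the test. Sections 5 and 6 reduce the lower bound to a Gaussian problem and solve that problem. Section 7 proves the main theorem. Section 8 treats experiments, and Section 9 treats the complete choice system.

## 2 Preliminary definitions

### 2.1 Choice systems

Let $\mathcal X$ contain $n$ items. Let $\mathcal C$ be a collection of $m$ subsets of size at least two, and put $d=\sum_{C\in\mathcal C}|C|$. Following [22], a *choice system* is a distribution $q(x,C)=w(C)P_{x,C}$. Here $w(C)$ is the frequency of the set $C$, and $P_C=(P_{x,C})_{x\in C}$ is the distribution of the choice. Both are unknown, and the data are $N$ independent draws from $q$. We allow $w(C)=0$. By continuity of error probabilities, requiring $w>0$ would change only constants.

We write $\mathcal C_{n,k}$ for the collection of all sets of size between $2$ and $k$.

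### 2.2 Choice systems and random utility

For a linear order $\sigma$, let $\sigma(C)$ be the best item of $C$, and let $P^\sigma$ be the corresponding deterministic choice probabilities. The *RUM polytope* $\mathcal R$ is the convex hull of the $P^\sigma$. The null hypothesis consists of all choice systems with $P\in\mathcal R$ and any $w$.

### 2.3 Separation from random utility

The alternative consists of the systems at total variation distance at least $\delta$ from the null. It is convenient to work with

$$\Delta_w(P)=\min_{Q\in\mathcal R}\sum_C w(C)\,\|P_C-Q_C\|_{\rm TV}.$$

By the triangle inequality, the distance from $q$ to the null lies between $\Delta_w(P)/2$ and $\Delta_w(P)$. By the minimax theorem,

$$\Delta_w(P)=\max_{0\le W\le1}\Big\{\sum_Cw(C)\langle W_C,P_C\rangle-\max_\sigma\sum_Cw(C)W_{\sigma(C),C}\Big\}.\tag{1}$$

## 3 Bounds on the minimax risk

### 3.1 Minimax risk preliminaries

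The risk of a test is the average of its worst type I and type II errors. The sample complexity $N_\delta(\mathcal C)$ is the least $N$ for which some test has risk at most $1/3$.

We also consider *experiments*. There $w$ is known and serves only to define the alternative $\Delta_w(P)\ge\delta$. The tester draws up a list of choice sets, possibly at random and with repetitions, and then sees one independent choice from each entry.

Logarithms are natural, and $\lesssim$ hides a constant factor.

### 3.2 Statement of main results

**Theorem 1.** *Fix $k\ge2$ and put*

$$\Gamma=\max\Big\{\frac{n^{(2k+1)/3}}{\delta^{4/3}},\ \min\Big\{\frac n{\delta^4},\frac{n^k}{\delta^2}\Big\}\Big\}.$$

*For all $n\ge n_0(k)$ and $0<\delta\le\delta_0(k)$, with constants depending only on $k$,*

$$\frac{\Gamma}{\log^6(n/\delta)}\ \lesssim\ N_\delta(\mathcal C_{n,k})\ \lesssim\ \Gamma\log n .$$

**Theorem 2.** *The following bounds hold for experiments, with absolute constants.*

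*(a) For any $w$ on sets of size at most $k$, $O(kn\log n\,\delta^{-4})$ choices suffice.*

*(b) For $w$ uniform on the sets of size $k$, $O(k^5\delta^{-6}\log^4(k/\delta))$ choices suffice, whatever the value of $n$.*

*(c) For $w$ uniform on pairs, $\delta$ small and $n=2\lceil\delta^{-3}\rceil$, every experiment needs at least $\delta^{-6}\log^{-10}(1/\delta)$ choices.*

The table collects these results with those of Section 9, whose two rows assume $\delta\ge2^{-n/5}$.

| Data | Choice sets | Sample complexity |
|---|---|---|
| Unknown $w$ | size at most $k$ | $\tilde\Theta(\Gamma)$ |
| Unknown $w$ | all subsets | $2^{2n/3}\delta^{-4/3}$, within a factor $O(n\log^{1/3}n)$ |
| Known $w(C)\propto\lvert C\rvert$ | all subsets | $\Theta(\sqrt{n2^n}\,\delta^{-2})$ |
| Experiment | all subsets | $O(n^2\log n\,\delta^{-4})$ |
| Experiment | all pairs, worst case over $n$ | $\tilde\Theta(\delta^{-6})$ |

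## 4 A test for every collection

Let $N_C$ be the number of observations from $C$, and let $e_x$ be the unit vector of item $x$. Define

$$Z(Q)=\sum_{C:\,N_C\ge2}\ \frac1{N_C-1}\sum_{\substack{i\ne j\\ C_i=C_j=C}}\langle e_{x_i}-Q_C,\ e_{x_j}-Q_C\rangle .$$

This is a least squares criterion with its diagonal removed, and it is convex in $Q$. The test rejects when $\min_{Q\in\mathcal R}Z(Q)>\sqrt{72N\log(1/\alpha)}$.

**Lemma 1.** *The test has level $\alpha$ for every $N$ and $\mathcal C$. If all sets have size at most $k$, then with absolute constants*

$$N_\delta(\mathcal C)\lesssim\min\Big\{\frac{(k^2n\log n)^{1/3}m^{2/3}}{\delta^{4/3}}+\frac{k^2n\log n}{\delta^4},\ \frac d{\delta^2}\Big\}.$$

*Proof.* Consider any statistic of the same form as $Z$, with a symmetric kernel bounded by $b$. Adding or deleting one observation changes it by at most $3b$. By McDiarmid's inequality, it deviates from its mean by $t$ in a given direction with probability at most $\exp(-t^2/(18b^2N))$.

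We have $\mathbb EZ(Q)=\sum_C\omega_C\|P_C-Q_C\|_2^2$, where

$$\omega_C=Nw(C)\big(1-(1-w(C))^{N-1}\big)\ge\frac{(Nw(C))^2}{2+Nw(C)}.$$

Under the null, $Z(P)$ has mean zero and $b=2$. This proves the level.

Under the alternative, let $Q^*$ minimize $\mathbb EZ$ over $\mathcal R$. Since $\sum_Cw(C)\|P_C-Q^*_C\|_2\ge2\delta/\sqrt k$, Cauchy–Schwarz gives

$$\mathbb EZ(Q^*)\ge\frac{4N^2\delta^2}{k(2m+N)}.$$

Put $Z_\sigma=Z(Q^*)+\langle\nabla Z(Q^*),P^\sigma-Q^*\rangle$. Convexity gives $\min_{\mathcal R}Z\ge\min_\sigma Z_\sigma$, and optimality of $Q^*$ gives $\mathbb EZ_\sigma\ge\mathbb EZ(Q^*)$. Each $Z_\sigma$ has a kernel bounded by $6$. A union bound over the $n!$ orders shows that, with probability $0.9$,

$$\min_{\mathcal R}Z\ge\mathbb EZ(Q^*)-O(\sqrt{Nn\log n}).$$

Taking $\alpha=0.1$ and solving for $N$ gives the first bound. For the second, $O(d/\delta^2)$ observations estimate $q$ within $\delta/3$ in total variation with probability $0.9$. ∎

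## 5 Testing relaxation

In Sections 5–7, constants may depend on $k$, and $o(1)$ refers to $n\to\infty$, uniformly in $\delta$.

**A family of choice systems.** Set aside five *anchors* $\top_1,\bot_1,\top_2,\bot_2,\top_3$ and disjoint groups $V_1,\dots,V_k$ of $\ell=\lfloor(n-5)/k\rfloor$ items each. We use three kinds of choice sets.

- *Transversals* are the sets $\{x_1,\dots,x_k\}$ with $x_i\in V_i$. There are $M=\ell^k$ of them.
- *Guards* are the pairs in the relations $\top_1\succ x\succ\bot_1$ for $x\in V_1$, $\top_2\succ x\succ\bot_2$ for $x\in V_2$, and $\top_3\succ x$ for $x\in V_3\cup\dots\cup V_k$.
- *Switches* are the pairs $\{\top_1,\bot_2\}$, $\{\top_2,\bot_1\}$ and $\{\top_3,\bot_1\}$.

Call $w$ *spread* if it is supported on these sets and gives weight $\gtrsim1/M$ to each transversal, $\gtrsim1/\ell$ to each guard, and $\gtrsim1$ to each switch.

Let $\kappa=2^{1-k}$ and fix $\theta\in(0,1]$. For a tensor $A\in[-1,1]^M$, define $P^A$ on transversals by

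$$P^A_{x_1,C}=\tfrac{1-\theta}2+\theta\kappa(1+A_C),\qquad P^A_{x_2,C}=\tfrac{1-\theta}2+\theta\kappa(1-A_C),$$

with the remaining probability shared equally by $x_3,\dots,x_k$. The guard relations hold with probability one. On the three switches, the $\top$ anchor is chosen with probabilities $\frac{1+\theta}2$, $\frac{1+\theta}2$ and $\theta$. Only transversals carry information about $A$.

A *spike* is a tensor $\xi_C=\prod_{x\in C}u(x)$, where $u$ assigns a sign to each item. A random spike uses independent uniform signs. Let $\mathcal K$ be one half of the convex hull of the spikes. It contains every sum $\sum a_j\xi^{(j)}$ with $\sum|a_j|\le1/2$.

**Lemma 2.** *If $A\in\mathcal K$, then $P^A$ is a random utility model.*

*Proof.* The map $A\mapsto P^A$ is affine, so take $A=\xi/2$. With probability $(1-\theta)/2$ each, use the two orders

$$\top_1V_1\bot_1\top_2V_2\bot_2\top_3V_3\cdots V_k,\qquad \top_2V_2\bot_2\top_1V_1\bot_1\top_3V_3\cdots V_k.$$

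With probability $\theta$, put the three $\top$ anchors first and the two $\bot$ anchors last, and order the groups as follows.

Draw independent signs $\eta_3,\dots,\eta_k$. The top tier consists of the items $x\in V_i$, $i\ge3$, with $u(x)\ne\eta_i$, ranked by a uniformly random order of these groups. The middle tier is $V_1\cup V_2$. The remaining items come below.

To order the middle tier, multiply the signs on $V_1$ by $\eta_3\cdots\eta_k$ and split both groups by sign. Take a uniformly random rotation of the cyclic sequence $V_1^+,V_2^+,V_1^-,V_2^-$, and order each block uniformly at random. A block precedes its cyclic successor with probability $3/4$.

A transversal avoids the top tier with probability $2\kappa$. On that event $\eta_i=u(x_i)$ for $i\ge3$, so $x_1$ beats $x_2$ with probability $\frac12+\frac14\xi_C$. Otherwise the choice is uniform on $x_3,\dots,x_k$. The resulting probabilities are $P^A$. ∎

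**Bounding separation.** The anchors certify that only a fraction $\theta$ of the population can interleave the groups. This allows us to separate very small perturbations from $\mathcal R$. Put $\zeta=2\sqrt{n\log n/M}$.

**Lemma 3.** *Let $A_C=B_C+\epsilon_Cb_C$, where $\epsilon_C\ge0$, $|B_C|+\epsilon_C\le1$, and the $b_C$ are independent uniform signs, independent of $(B,\epsilon)$. Suppose the average $\bar\epsilon$ is at least $4\zeta/\kappa$. Then with probability $1-o(1)$, $\Delta_w(P^A)\gtrsim\theta\bar\epsilon$ for every spread $w$.*

*Proof.* Let $W_C=b_C-\bar b$, and write $\langle W,f\rangle=M^{-1}\sum_CW_Cf_C$. Let $f^\sigma_C=P^\sigma_{x_1,C}-P^\sigma_{x_2,C}$. For fixed $f\in[-1,1]^M$, Hoeffding's inequality gives $|\langle W,f\rangle|\le\zeta$ with probability at least $1-2n^{-2n}$, and likewise $|\bar b|\le\zeta$. Hence with probability $1-o(1)$,

$$\max_\sigma|\langle W,f^\sigma\rangle|\le\zeta,\qquad\langle W,A\rangle\ge\bar\epsilon-2\zeta.\tag{2}$$

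Let $\mathrm{pen}(\sigma)$ be the number of violated guards divided by $\ell$, and let

$$\mathrm{sw}(\sigma)=\mathbf 1[\top_1\succ\bot_2]+\mathbf 1[\top_2\succ\bot_1]+\mathbf 1[\top_3\succ\bot_1]-1.$$

We claim that every order satisfies

$$\langle W,f^\sigma\rangle-\zeta\,\mathrm{sw}(\sigma)-4\,\mathrm{pen}(\sigma)\le0.\tag{3}$$

If $\mathrm{pen}\ge1$ or $\mathrm{sw}\ge1$, this follows from (2) and $\zeta\le2$.

Otherwise some item of $V_1$ and some item of $V_2$ obey both their guards, so $\top_1\succ\bot_1$ and $\top_2\succ\bot_2$. The first two indicators then cannot both vanish, so $\mathrm{sw}=0$. Thus $\bot_1\succ\top_3$, and either $\bot_1\succ\top_2$ or $\bot_2\succ\top_1$.

Consequently $f^\sigma$ takes a single value $g\in\{\pm1\}$ on all transversals whose items obey their guards. The other transversals form a fraction at most $\mathrm{pen}$. Since $\sum_CW_C=0$, we get $\langle W,f^\sigma\rangle=\langle W,f^\sigma-g\rangle\le4\,\mathrm{pen}$. This proves (3).

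The left side of (3) is an affine function of the choice probabilities, with coefficients $O(w(C))$. It is nonpositive on $\mathcal R$. At $P^A$ it equals $2\theta\kappa\langle W,A\rangle-2\theta\zeta\ge\theta\kappa\bar\epsilon$. ∎

We will also use a version without anchors. Suppose $M$ choice sets, each of weight $\gtrsim1/M$, give two marked items the probabilities $(1\pm A_C)/2$. Then (2) alone gives

$$\Delta_w\gtrsim\bar\epsilon-3\zeta.\tag{4}$$

**From choices to Gaussian observations.** In the *Gaussian problem with precisions $t$*, one observes independent variables $Y_C\sim\mathcal N(A_C,1/t_C)$. Nothing is observed where $t_C=0$.

**Lemma 4.** *Suppose transversal $C$ is presented $N_C$ times, with $\sum N_C\le N$. If $\|A\|_\infty\le3/4$, the choices can be simulated from the Gaussian problem with $t_C=64\theta^2N_C\log N$, with total variation error $O(1/N)$.*

*Proof.* By sufficiency, $Y_C$ generates $N_C$ independent draws $y\sim\mathcal N(\theta A_C,1/(64\log N))$. Clip each draw to $[-1,1]$, obtaining $y'$. Choose $x_1$ and $x_2$ with probabilities $\frac{1-\theta}2+\theta\kappa\pm\kappa y'$, which are nonnegative. The error per choice is at most $\mathbb E(|y|-1)_+\le N^{-2}$. ∎

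## 6 Lower bound on the simplified test

Spikes of amplitude about $a_0$ will be individually undetectable. The set $\mathcal K$ has room for about $1/a_0$ of them, with total variance about $a_0$ in each entry. We now exchange part of that variance for independent noise.

**Lemma 5 (hidden variance).** *Let $0<a_0\le\log^{-2}n$, $J=\lceil\log(1/a_0)\rceil$ and $v=a_0/(32J^2)$. There are random tensors $A^0\in\mathcal K$ and $A^1=B+\sqrt v\,z$, where $z$ has independent standard normal entries and is independent of $B$, with the following properties.*

*(i) With probability $1-O(1/n)$, $\|B\|_\infty\le1/2$ and $\|\sqrt v\,z\|_\infty\le1/4$.*

*(ii) Let $t$ be any precisions such that $\beta_C=a_0^2t_C$ satisfies $\sum_C\beta_C^4\le1/16$. The laws of $Y$ under $A^0$ and $A^1$ are at total variation distance $O(a_0^{1/5}\sqrt S)$, where*

$$S=\mathbb E_\xi\prod_C(1+2\beta_C\xi_C)\ge1.$$

*Proof.* Let $V$ be a constant, chosen below. For a finite list $\mathbf a$ of amplitudes, put

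$$U(\mathbf a)=V-\sum_ja_j^2,\qquad A(\mathbf a)=\sum_ja_j\xi^{(j)}+\sqrt{U(\mathbf a)_+}\;z,$$

with independent random spikes $\xi^{(j)}$. Fix a test $\phi$ with values in $[0,1]$. Let $G(\mathbf a)=\mathbb E\phi(Y)$ when the tensor is $A(\mathbf a)$.

*Step 1: adding one spike.* We show that if $0\le a\le a_0$ and $a^2\le U(\mathbf a)$, then

$$G(\mathbf a,a)=G(\mathbf a)+\sum_{i\ge2}g_i(\mathbf a)\,(a/a_0)^{2i},\qquad|g_i(\mathbf a)|\le2\sqrt S.\tag{5}$$

For the list $(\mathbf a,a)$, the observation has the law of $A(\mathbf a)+Y'$. Here $Y'_C=a\xi_C+\mathcal N(0,1/t_C-a^2)$ is independent of $A(\mathbf a)$.

Let $h_i$ be the orthonormal Hermite polynomials. By Mehler's formula, the density of $(\sqrt{t_C}\,Y'_C)_C$ with respect to the standard Gaussian measure is

$$\mathbb E_\xi\prod_C\sum_{i\ge0}(a\sqrt{t_C})^i\,h_i(\xi_C)h_i(y_C)=\sum_{r\ge0}(a/a_0)^rD_r(y).$$

The $D_r$ are orthogonal and do not depend on $a$. They vanish for odd $r$, because $\xi$ is symmetric. Also $D_2=0$, because $h_2(\pm1)=0$ and distinct entries of $\xi$ are uncorrelated.

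The entrywise product of two independent random spikes is a random spike. Therefore

$$\sum_r\|D_r\|_2^2=\mathbb E_\xi\prod_C(p_C+p'_C\xi_C),$$

where $p_C$ and $p'_C$ are the even and odd parts of $\sum_i\beta_C^ih_i(1)^2$. Cramér's inequality [1, 22.14.17] gives $h_i(1)^2\le2$. Since $\beta_C\le1/2$, we get $1\le p_C\le1+3\beta_C^4$ and $p'_C\le2\beta_C$.

Every mixed moment of $\xi$ is $0$ or $1$, so the expectation is increasing in these coefficients. It is thus at most $e^{3/16}S$. Cauchy–Schwarz now gives (5).

*Step 2: matching moments.* Let $L_1,\dots,L_J$ be the Lagrange polynomials of Fact 1 in the appendix, and put $\eta=a_0/(2J)$. Let $\Lambda_0-\Lambda_1$ be the Jordan decomposition of the signed measure with mass $vL_j(0)/(j\eta)^2$ at $j\eta$, for $1\le j\le J$. Fact 1 gives

$$\int a^2\,d(\Lambda_0-\Lambda_1)=v,\qquad\int a^{2i}\,d(\Lambda_0-\Lambda_1)=0\quad(2\le i\le J).$$

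It also shows that $\Lambda_0+\Lambda_1$, which lives on $(0,a_0/2]$, has mass at most $1/(2a_0)$ and first moment at most $1/8$.

For $0\le\tau\le1$, let $\mathbf a_\tau$ be a Poisson process with intensity $(1-\tau)\Lambda_0+\tau\Lambda_1$. Put $U_0=a_0^{7/5}$ and $V=\int a^2d\Lambda_0+2U_0$. The sum of squared amplitudes has variance at most $a_0^3$ and jumps at most $a_0^2$. By Bernstein's inequality,

$$U(\mathbf a_\tau)\in[\tau v+U_0,\ \tau v+3U_0]\tag{6}$$

except with probability $2\exp(-a_0^{-1/5}/3)$. By Chebyshev's inequality, the amplitudes sum to at most $1/4$ except with probability $O(a_0)$.

The perturbation formula for Poisson processes [15, Ch. 19] states that

$$\frac d{d\tau}\mathbb EG(\mathbf a_\tau)=\mathbb E\int\big(G(\mathbf a_\tau,a)-G(\mathbf a_\tau)\big)\,(\Lambda_1-\Lambda_0)(da).$$

On the event (6) we may apply (5), and the terms with $i\le J$ cancel. The derivative is therefore at most

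$$a_0^{-1}\big(4^{-J}\sqrt S+\exp(-a_0^{-1/5}/3)\big)=O(a_0^{1/5}\sqrt S)$$

in absolute value. The same bound holds for $|\mathbb EG(\mathbf a_1)-\mathbb EG(\mathbf a_0)|$.

*Step 3: the endpoints.* At $\tau=0$ a Gaussian part of variance $U\le3U_0$ remains. Remove it by appending $r=\lfloor1/(48U_0)\rfloor$ spikes of amplitude $\sqrt{U/r}$. Their amplitudes sum to at most $1/4$, so the resulting tensor $A^0$ lies in $\mathcal K$. By (5), they change $G$ by at most

$$3\sqrt S\,r\,(U/r)^2a_0^{-4}=O(\sqrt S\,U_0^3a_0^{-4})=O(a_0^{1/5}\sqrt S).$$

At $\tau=1$, split off a Gaussian part of variance exactly $v$ and call the rest $B$. Then $B$ is a sum of spikes bounded by $1/4$, plus Gaussian noise of variance at most $3U_0$. A union bound gives (i).

On the exceptional events of Step 2, set $A^0=0$ or $B=0$. This costs $O(a_0)$. The construction depends on neither $t$ nor $\phi$, so (ii) follows. ∎

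## 7 Proof of main result

The upper bound in Theorem 1 is Lemma 1 with $m\asymp d\asymp n^k$.

For the lower bound, let each set be observed an independent Poisson number of times. The mean is $\nu/\ell$ for a guard and $\nu$ for a switch. The means $\lambda_C$ of the transversals are independent and identically distributed, with $\lambda_C\ge\nu/M$ and $\mathbb E\lambda_C\le2\nu/M$. They will be either all equal to $\nu/M$ or all at most $1$.

Take $w$ proportional to the means. With probability $1-o(1)$, $w$ is spread and the data contain at least $\nu$ independent draws from the choice system. So $N_\delta\ge\nu$ follows once we have two priors whose data are at distance $o(1)$: one supported on the null, and one with $\Delta_w\ge2\delta$ with probability $1-o(1)$.

**Lemma 6.** *Suppose $\nu\ge n^{7/5}$, $a_0\le\log^{-2}n$, and $a_0^2\theta^2\nu\log\nu\le cn$ for a small constant $c$. Draw $A^0$ and $A^1$ independently of the means. Then the choice data under $P^{A^0}$ and $P^{A^1}$ are at total variation distance $o(1)$.*

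*Proof.* Condition on the counts $N_C$, which sum to at most $4\nu$ with probability $1-o(1)$, and apply Lemma 4. The $\beta_C$ of Lemma 5 are independent and satisfy $\beta_C\lesssim c(n/\nu)N_C$. Hence

$$\sum_C\mathbb E\beta_C^4\lesssim\frac{n^4}{\nu^3}+\frac{n^4}{M^3}=o(1),\qquad\bar\beta:=\mathbb E\beta_C\le\frac{\ell}{4M}.$$

Let $\bar u_i$ be the average sign on $V_i$, so that $\sum_C\xi_C=M\prod_i\bar u_i$. Each $\sqrt\ell\,\bar u_i$ is 1-subgaussian. Averaging over the counts and then over $\bar u_1$,

$$\mathbb ES=\mathbb E_\xi\prod_C(1+2\bar\beta\xi_C)\le\mathbb E\exp\Big(2\bar\beta M\prod_i\bar u_i\Big)\le\mathbb E\exp(\ell\bar u_2^2/8)\le2.$$

Now average the bound of Lemma 5(ii) over the counts. ∎

**Small separation.** Suppose $\delta\le n^{-1/8}$. Put $\delta'=\max\{\delta,\zeta\}$ and, for a large constant $K$, take

$$\lambda_C=\frac\nu M,\qquad\theta=\frac\delta{\delta'},\qquad a_0=K\delta'^2\log^2n,\qquad\nu=\frac{c'n}{\delta^2\delta'^2\log^5(n/\delta)}.$$

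For small $c'$, Lemma 6 applies. The prior $A^0$ lies in the null by Lemma 2.

Since $J\lesssim\log n$, we have $v\gtrsim K\delta'^2$. Apply Lemma 3 to $A^1$ with $\epsilon_C=\sqrt v|z_C|$, whose average exceeds $\sqrt v/2$ with probability $1-o(1)$. It gives $\Delta_w\gtrsim\theta\sqrt v$, which is at least $2\delta$ for large $K$. Therefore

$$N_\delta\gtrsim\min\{n\delta^{-4},M\delta^{-2}\}\,\log^{-6}(n/\delta).\tag{7}$$

**Large separation.** Suppose $\delta\ge(n/M)^{1/4}$. We will move some hidden variance from frequent sets to rare ones, where it amounts to a much larger violation. For large constants $K$ and $K'$, take $\theta=1$ and

$$\epsilon=K\delta\le\tfrac14,\qquad I=\lceil\log n\rceil,\qquad\mu=\Big(\frac n{M\epsilon^4}\Big)^{1/3}\log^{-6}n,\qquad\nu=M\mu,\qquad a_0=K'\mu\epsilon^2\log^7n.$$

Each transversal is *light*, with mean $\mu$, with probability $1-\mu$. For each $i\le I$, it has *level* $i$, with mean $\lambda_i=i^2/I^2$, with probability $\mu/I$.

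We have $\mu\le\log^{-6}n$, $\nu\gtrsim n^{5/3}\log^{-6}n$ and $a_0^2\nu\log\nu\lesssim n\log^{-3}n$. So Lemma 6 applies. Moreover $J\asymp\log n$, and hence for large $K'$ and $n$,

$$12I^5\mu\epsilon^2\le v\le\epsilon^2.$$

At a cost of $o(1)$, write $A^1_C=B_C+X_C$, where $\|B\|_\infty\le1/2$ and the $X_C$ are independent $\mathcal N(0,v)$ variables conditioned on $|X_C|\le1/4$. Let $g(X)$ be the sign of $|X|$ minus its median. Then $\mathbb Eg(X)=0$, and $\gamma:=\mathbb E[g(X)X^2]\ge v/2$ for large $n$.

Define a third prior $A^2$ by two changes to $A^1$. On each light set, add $\epsilon b_C$ for an independent uniform sign $b_C$. On each set of level $i$, multiply the density of $X_C$ by $1-\psi_ig$, where

$$\frac\mu Ie^{-\lambda_i}\lambda_i^2\,\gamma\,\psi_i=(1-\mu)e^{-\mu}\mu^2\epsilon^2L_i(I^2\mu).$$

Here the $L_i$ are the Lagrange polynomials on $I$ nodes. Fact 1 gives $|\psi_i|\le4eI^5\mu\epsilon^2/v\le1$, so the densities are valid. It also gives

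$$\sum_i\frac\mu Ie^{-\lambda_i}\lambda_i^j\psi_i=(1-\mu)e^{-\mu}\mu^j\,\frac{\epsilon^2}\gamma\qquad(2\le j\le I+1).\tag{8}$$

By Lemma 3, applied to the signs added on light sets, $A^2$ has $\Delta_w\gtrsim\epsilon$ with probability $1-o(1)$. This is at least $2\delta$ for large $K$.

It remains to compare the data under $A^1$ and $A^2$. Given $B$, the transversals are independent. Fix one of them, with $B_C=y$, and fix a sequence of $j$ choices from it. Let $F(a)$ be the product of their probabilities when $A_C=a$. It is a polynomial of degree at most $j$, with $|F^{(4)}|\le j^4$ on $[-1,1]$.

For $j\le1$, the two priors give the sequence the same probability. For $2\le j\le I+1$, equation (8) shows that the difference is

$$\frac{(1-\mu)e^{-\mu}\mu^j}{j!}\Big(\mathbb E\big[F(y+X+\epsilon b)-F(y+X)\big]-\frac{\epsilon^2}\gamma\,\mathbb E\big[g(X)F(y+X)\big]\Big).$$

By Taylor's theorem and symmetry, both terms in the parentheses equal $\epsilon^2F''(y)/2+O(\epsilon^4j^4)$. There is no error term when $j\le3$.

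Under $A^1$, level $I$ alone gives the sequence probability at least $\mu c^j/(eI\,j!)$, for a constant $c>0$. Summing over the at most $k^j$ sequences of each length, the squared Hellinger distance for one transversal is at most

$$O(I\mu^7\epsilon^8)+\frac2{(I+2)!},$$

where the last term covers $j>I+1$. Squared Hellinger distance is subadditive over the $M$ transversals. The total is $o(1)$, because $M\mu^7\epsilon^8\le(n^2/M)\log^{-36}n$ and $M\gtrsim n^2$. Therefore

$$N_\delta\gtrsim n^{1/3}M^{2/3}\delta^{-4/3}\log^{-6}n.\tag{9}$$

For $\delta\ge(n/M)^{1/4}$, bound (9) is $\Gamma$ up to the stated factors. For smaller $\delta$, bound (7) is. This proves Theorem 1. ∎

## 8 Testing by experiment

### 8.1 A few items suffice

Fix weights $0\le W_{x,C}\le1$ on the sets of size $k$. Give an order $\sigma$ the payoff $W_{\sigma(C),C}$ on a $k$-tuple of distinct items forming the set $C$, and the payoff zero on a tuple with a repeat. Let $\mathrm{val}(\sigma)$ be the expected payoff on $k$ independent uniform items. For independent uniform items $x_1,\dots,x_s$, let $\mathrm{val}_x(\sigma)$ be the average payoff over all $k$-subsets of the positions $1,\dots,s$.

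**Lemma 7.** *For $s\ge2k$,*

$$\mathbb E\max_\sigma\mathrm{val}_x(\sigma)\le\max_\sigma\mathrm{val}(\sigma)+O\big(k^2s^{-1/2}\log^{3/2}s\big).$$

*Proof.* A *labelling* $\tau$ gives each position $j$ a map $\tau_j$ from items to keys in $\{j,j+s,\dots,j+(s-1)s\}$. In a tuple, the item with the smallest key is chosen.

Let $F_i(\tau)$ be the average payoff when positions $j>i$ hold $x_j$ and positions $j\le i$ hold fresh uniform items, which are averaged out. Then $\max\mathrm{val}_x\le\max F_0$. Also $\max F_s\le\max\mathrm{val}+k^2/s$. To see this, let every item pick an independent uniform position, and sort the items by the resulting keys.

*Features.* Put an item $x$ with key $t$ into a tuple whose best other item is $y$, with key $t^*$. The payoff is

$$W_{y,C}+(W_{x,C}-W_{y,C})\mathbf 1[t<t^*].$$

Let $\Phi$ be the vector with one coordinate $W_{y,C}$ and one coordinate $(W_{x,C}-W_{y,C})\mathbf 1[t^*\in D]$ for each dyadic interval $D$ of keys. Set $\Phi=0$ on tuples with a repeat. The payoff equals $\langle\Phi,\chi_t\rangle$ for a 0/1 vector $\chi_t$, and both $\|\Phi\|_2^2$ and $\|\chi_t\|_2^2$ are at most some $L=O(\log s)$.

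Let $h_i(x,\tau)$ be the average of $\Phi$ over the tuples of $F_i$ that contain position $i$, when that position holds $x$. It does not depend on $\tau_i$. Put $\psi(x,\tau)=\max_t\langle h_i(x,\tau),\chi_t\rangle$, which is $\sqrt L$-Lipschitz in $h_i$.

*One replacement.* After maximizing over $\tau_i$, the functions $F_{i-1}$ and $F_i$ differ only in that $\frac ks\psi(x_i,\tau)$ is replaced by its mean over $x_i$. We use two inequalities, valid for any offsets $a_\tau$:

$$\mathbb E\max_\tau\big[a_\tau+\psi-\mathbb E\psi\big]\le\mathbb E\max_\tau\big[a_\tau+2b\psi\big]\le\mathbb E\max_\tau\big[a_\tau+\sqrt{2\pi L}\,\langle g_i,h_i\rangle\big].$$

Here $b$ is a uniform sign and $g_i$ is a standard Gaussian vector. The first inequality is symmetrization. For the second, given $x_i$, write the middle term as $\frac12\max_{\tau,\tau'}[a_\tau+a_{\tau'}+2\psi(\tau)-2\psi(\tau')]$. Then use $\|h\|_2=\sqrt{\pi/2}\,\mathbb E|\langle g_i,h\rangle|$ and move the expectation outside the maximum, as in [18].

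Thus, for any $\Xi(\tau)$ that involves neither $x_i$ nor $\tau_i$,

$$\mathbb E\max_\tau[F_{i-1}+\Xi]\le\mathbb E\max_\tau\Big[F_i+\Xi+\tfrac ks\sqrt{2\pi L}\,\langle g_i,h_i(x_i,\tau)\rangle\Big].\tag{10}$$

*Summing the errors.* Apply (10) for $i=1,\dots,s$, accumulating the new terms in $\Xi$. Step $r$ creates one term for each $(k-1)$-set $T$ of other positions, with coefficient $\frac ks\sqrt{2\pi L}\binom{s-1}{k-1}^{-1}$. Just before step $i$, remove from $\Xi$ the terms with $i\in T$, and pay their expected maximum. After step $s$, remove all that remain.

Group together the terms that have the same $T$ and whose indices $r$ lie in the same gap between elements of $T$. The terms of a group are removed at the same time. Given the items at the positions in $T$, their sum depends on $\tau$ only through $t^*$, which has at most $s^2$ values. For each value it is Gaussian with variance at most $sL$.

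Each group therefore costs $O(\sqrt{sL\log s})$ times the coefficient. There are at most $k\binom s{k-1}\le2k\binom{s-1}{k-1}$ groups, and the lemma follows. ∎

Applying the lemma to the maximizer in (1) gives a consequence of independent interest. If the choices within every set of $s$ items have a random utility representation, with $2k^2\le s\le n$, then $\Delta_w=O(k^2s^{-1/2}\log^{3/2}s)$ for $w$ uniform on $k$-sets.

*Proof of Theorem 2(a) and (b).* Put $\epsilon=\delta/100$.

For (a), let $s=n$ and draw $T=\lceil s\log s/\epsilon^2\rceil$ sets from $w$.

For (b), choose $s\asymp k^4\epsilon^{-2}\log^3(k/\epsilon)$ so that the error in Lemma 7 is at most $\epsilon$. If $n\le s$, use (a). Otherwise draw $x_1,\dots,x_s$, and then $T=\lceil s\log s/\epsilon^2\rceil$ random $k$-subsets of positions. Tuples with a repeat have probability at most $k^2/s$, and they contribute zero to every average below.

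Present each set $\lceil k/\epsilon^2\rceil$ times. Let $\hat\Delta$ be the minimum over $Q\in\mathcal R$ of the average total variation distance between the observed frequencies $\hat P_C$ and $Q_C$. Reject if $\hat\Delta>\delta/4$. Under the null $\mathbb E\hat\Delta\le\epsilon$, so Markov's inequality bounds the type I error by $0.04$.

Under the alternative, take $W$ attaining (1), and an order $\sigma^*$ attaining its inner maximum. Let $Y$ be the average of $\langle W_C,\hat P_C\rangle$ over the chosen sets, and let $X_\sigma$ be the average of $W_{\sigma(C),C}$. Then $\hat\Delta\ge Y-\max_\sigma X_\sigma$.

The variable $Y-X_{\sigma^*}$ has mean at least $0.9\delta$. Its variance is at most $1/T$ in case (a). In case (b) it is at most $1/T+k/s$, by Hoeffding's bound for U-statistics. Both are at most $2\epsilon^2$.

The nonnegative variable $\max_\sigma X_\sigma-X_{\sigma^*}$ has mean at most $2\epsilon$. This follows from Hoeffding's inequality over at most $s!$ orders, together with Lemma 7 in case (b). By the inequalities of Chebyshev and Markov, $\hat\Delta\ge0.9\delta-25\epsilon>\delta/4$ with probability at least $0.8$. ∎

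### 8.2 The exponent six is optimal

An experimenter may spend many observations on a single pair, so Lemma 5 does not apply at once. But noise that is already hidden limits the precision attainable on any pair, and this lets us hide more noise.

*Proof of Theorem 2(c).* Split the items into two equal groups $V_1,V_2$, with no anchors. Use probabilities $(1\pm A_C)/2$ across the groups and $1/2$ within them. The cyclic construction in Lemma 2 shows that this is a random utility model when $A\in\mathcal K$.

Let $N=\lceil\delta^{-6}\log^{-10}(1/\delta)\rceil$ and condition on the design. By Lemma 4 we may pass to a Gaussian problem with $\sum t_C\le\bar t:=64N\log N$.

Put $H=\lceil\log\log\bar t\rceil$ and $v_0=1/\bar t$. For $h=1,\dots,H$, apply Lemma 5 independently with $a_0$ equal to

$$a_h=\tfrac14(v_{h-1}/\bar t)^{1/4}.$$

This gives tensors $A^0_h$, $A^1_h$ and a variance $v_h$. By induction, $\bar t^{-1}\le v_h\le a_h\le\bar t^{-1/3}$ and $v_h\ge a_h/(32\log^2\bar t)$. Hence $r_h=\log(\bar t^{-1/3}/v_h)$ satisfies

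$$r_h\le r_{h-1}/4+\log(128\log^2\bar t).$$

It follows that $v_H\gtrsim\bar t^{-1/3}\log^{-8/3}\bar t$.

The null tensor is $H^{-1}\sum_hA^0_h\in\mathcal K$, and the alternative is $H^{-1}\sum_hA^1_h$. Replace the summands one at a time, in increasing order of $h$. When summand $h$ is replaced, the noise in $A^1_{h-1}$ is already present. So the data are a randomized function of a Gaussian observation of summand $h$ with precisions $\min\{t_C,1/v_{h-1}\}$. For $h=1$ the same holds because $t_C\le1/v_0$.

For these precisions, $\sum_C\beta_C^2\le a_h^4\bar t/v_{h-1}=1/256$. View $\beta$ as a matrix with singular values $\varsigma_i$, and write $\xi=uu'^{\mathsf T}$. Comparing signs with Gaussians gives

$$S\le\mathbb E\exp(2u^{\mathsf T}\beta u')\le\prod_i(1-4\varsigma_i^2)^{-1/2}\le2.$$

By Lemma 5, the two laws are at distance $O(H\bar t^{-1/15})=o(1)$.

Finally, apply (4) to the noise in $A^1_H$. With probability $1-o(1)$, the alternative has $\Delta_w\gtrsim\sqrt{v_H}/H-O(\zeta)$. Here $\zeta=o(\delta)$, while $\sqrt{v_H}/(H\delta)\to\infty$ by the choice of $N$. So $N$ choices do not suffice. ∎

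## 9 The complete choice system

Falmagne's theorem concerns the collection of all subsets. Throughout this section, $n$ is large and $2^{-n/5}\le\delta\le\delta_0$ for a small absolute constant $\delta_0$.

### 9.1 All subsets

**Proposition 1.** *For the collection of all subsets,*

$$2^{2n/3}\delta^{-4/3}\lesssim N_\delta\lesssim n(\log n)^{1/3}\,2^{2n/3}\delta^{-4/3}.$$

*Proof.* The upper bound is Lemma 1 with $k=n$.

The lower bound follows [11]. Use the $M=2^{n-2}$ sets containing two fixed items. Under the null, each of these two items is chosen with probability $1/2$. Put $\epsilon=K\delta$ and $\mu=c(M\epsilon^4)^{-1/3}$. Give each set the Poisson mean $1$ with probability $\mu$, and the mean $\mu$ otherwise. Under the alternative, the sets of mean $\mu$ have probabilities $(1\pm\epsilon b_C)/2$. By (4), this is $\delta$-separated with probability $1-o(1)$ when $K$ is large.

A sequence of $j$ choices from one set has null probability at least $\mu2^{-j}/(e\,j!)$. Under the alternative its probability is unchanged if $j\le1$, and otherwise changes by at most $\mu^j\epsilon^2j^2/j!$. The $\chi^2$ divergence per set is therefore $O(\mu^3\epsilon^4)$. For small $c$, the full data are at total variation distance at most $0.1$, and they contain at least $M\mu/2$ observations with probability $1-o(1)$. ∎

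### 9.2 Known frequencies

When $w$ is known, the order $\sqrt d/\delta^2$ from the IIA lower bound of [22] is enough to test the much larger random utility model.

**Proposition 2.** *If $w$ is known, then $O(\sqrt d\,\delta^{-2}+k^2n\log n\,\delta^{-4})$ observations suffice for any collection of sets of size at most $k$. For all subsets with $w(C)=|C|/d$, the sample complexity is $\Theta(\sqrt{n2^n}\,\delta^{-2})$.*

*Proof.* Write $\|Q\|_w^2=\sum_Cw(C)\|Q_C\|_2^2$. Let $\hat q$ be the empirical distribution of $N$ observations, and let $\hat Q$ minimize $\|Q\|_w^2-2\langle\hat q,Q\rangle$ over $\mathcal R$. Under the null, with probability $0.9$,

$$\|\hat Q-P\|_w^2\le4\max_\sigma|\langle\hat q-q,P^\sigma\rangle|\lesssim\sqrt{n\log n/N}.$$

Take fresh observations, and replace each choice by a uniform one with probability $1/2$. Mix $\hat Q$ with uniform choice in the same way. The two resulting systems have $\chi^2$ divergence at most $\frac k2\|\hat Q-P\|_w^2$ under the null. Under the alternative, their total variation distance is at least $\delta/2$.

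Acharya, Daskalakis and Kamath [2] show that, given an explicit distribution $p$ on $d$ points, $O(\sqrt d/\epsilon^2)$ samples distinguish $\chi^2(q\|p)\le c\epsilon^2$ from $\|q-p\|_{\rm TV}\ge\epsilon$, for an absolute $c>0$. This gives the upper bound.

For the lower bound, pair up the items within each set, leaving at most one over. Give each pair independent opposite signs $b_{x,C}$, give any leftover item $b_{x,C}=0$, and put $q(x,C)=(1+\epsilon b_{x,C})/d$. Paninski's calculation [20] bounds the $\chi^2$ divergence of the $N$-sample mixture from uniform choice by $\exp(N^2\epsilon^4/d)-1$.

The functional $\sum_Cw(C)\langle b_C,P_C\rangle$ is at least $2\epsilon/3$ on these systems. By Hoeffding's inequality, with probability $1-o(1)$ it is at most $2n\sqrt{\log n/d}=o(\delta)$ at every order. Taking $\epsilon=12\delta$ gives $\delta$-separation, and so $N\gtrsim\sqrt d/\delta^2$. ∎

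## 10 Conclusions

For choice sets of bounded size, we have determined the sample complexity of testing random utility, up to logarithms, at every sufficiently small separation. For the complete system we have determined its exponential order.

The large costs come from how the data are collected. Passive observation rarely repeats a choice set, and the repeats it does produce are confounded by hidden variance. A design that repeats a few randomly chosen sets reduces the cost from exponential to polynomial. For sets of fixed size, it removes the dependence on $n$ altogether.

Several questions remain. Our tests optimize over the RUM polytope, which is NP-hard in general [8], and we do not know whether the same rates are attainable in polynomial time. Theorem 2(c) covers designs fixed in advance, so adaptive experiments might do better. The logarithmic factors, and the dependence on $k$, are unlikely to be sharp. The testing problems for regularity and strong stochastic transitivity raised in [22] are not addressed here.

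## A Appendix

**Fact 1.** *Let $L_1,\dots,L_J$ be the Lagrange basis polynomials for the nodes $1,4,\dots,J^2$. Then $\sum_jL_j(x)j^{2r}=x^r$ for $0\le r<J$, and $|L_j(x)|\le2$ for $0\le x\le1$.*

*Proof.* The identity is exactness of polynomial interpolation [10]. For $0\le x\le1$,

$$|L_j(x)|\le\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}=\frac{2(J!)^2}{(J-j)!\,(J+j)!}\le2.\qquad∎$$
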